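# C\*-envelopes of twisted tensor products and reduced crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blecher and Royce proved that the C\*-envelope commutes with minimal tensor products of approximately unital operator algebras. We extend this to tensor products twisted by an action and a coaction of an arbitrary locally compact group. We also identify the envelope when there are no approximate identities. In particular, $C^*_e(A\rtimes_r G)=C^*_e(A)\rtimes_r G$ for every operator algebra $A$ and every locally compact group $G$, which settles the reduced case of a problem of Katsoulis and Ramsey. We also show that reduced coactions of locally compact groups always extend to the C\*-envelope.

## 1. Introduction

Operator spaces and algebras are nonzero and norm closed. We write $\otimes$ for the minimal tensor product, $[\,\cdot\,]$ for closed linear span, and "cai" for contractive approximate identity. No separability is assumed.

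### Known results

In their paper on extensions, Blecher and Royce [BR, Theorem 2.10] proved that
$$C^*_e(A\otimes B)=C^*_e(A)\otimes C^*_e(B) \tag{1}$$
when $A,B$ are both operator systems or both operator algebras with a cai. They credit the unital case to Hamana; see also [Ko].

We prove (1) for products in which the two factors need not commute. The basic example is the reduced crossed product, for which Katsoulis and Ramsey [KR1] asked whether
$$C^*_e(A\rtimes_r G)=C^*_e(A)\rtimes_r G. \tag{2}$$
This was known in the following cases.

* $G$ is abelian and $A$ has a cai [KR1].
* $G$ is discrete [Ka, KaP]. See [HK] for operator systems.
* $A$ is hyperrigid and has a cai [KR2].
* $A$ has a cai, and $C^*_e(A)$ has a faithful covariant representation with the unique extension property. This is condition (S) of Dor-On and Thompson [DT, Theorem B].

The general case is left open in [DT]. Paraskevas [Pa, §1.3] records that an earlier argument for it had a gap and that no proof is known. The analogue for full crossed products is false [HK].

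For coactions, even the extension to the C\*-envelope is a problem. Brix, Bruce and Dor-On [BBD, Theorem A] obtained it for discrete groups and algebras with a selfadjoint cai.

### Definitions

Let $G$ be a locally compact Hausdorff group, with left Haar measure and modular function $\Delta$. Put $L=L^2(G)$, and let $\mathbb K$ denote the compact operators on $L$. Let $\lambda,\varrho$ be the left and right regular representations, and put $C^*_\lambda=[\lambda(C_c(G))]$ and $C^*_\varrho=[\varrho(C_c(G))]$. Recall that $[C_0(G)C^*_\lambda]=[C_0(G)C^*_\varrho]=\mathbb K$.

An *action* $\alpha$ on an operator space $X\subset B(H)$ is a point-norm continuous action by complete isometries. Let $\tilde\alpha(x)$ be multiplication by $t\mapsto\alpha_{t^{-1}}(x)$ on $H\otimes L$. The reduced crossed product is
$$X\rtimes_rG=[\tilde\alpha(X)(1\otimes C^*_\lambda)]=[(1\otimes C^*_\lambda)\tilde\alpha(X)].$$

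A *coaction* on $Y\subset B(K)$ is a complete isometry $\delta:Y\to B(K\otimes L)$ such that
$$[\delta(Y)(1\otimes C^*_\lambda)]=[(1\otimes C^*_\lambda)\delta(Y)]=Y\otimes C^*_\lambda, \tag{C1}$$
$$(\delta\otimes\mathrm{id})\delta(y)=w_{23}\,\delta(y)_{12}\,w_{23}^*\qquad(y\in Y). \tag{C2}$$
Here subscripts denote tensor legs, and $\delta\otimes\mathrm{id}$ is applied to matrix entries. The unitary $w$ is given by $(w\xi)(t,u)=\xi(t,t^{-1}u)$, so $w(\lambda_s\otimes1)w^*=\lambda_s\otimes\lambda_s$.

On operator algebras, actions and coactions are required to be multiplicative. On operator systems they are required to be unital. For C\*-algebras we recover the usual nondegenerate reduced coactions.

The *twisted tensor product* is
$$X\boxtimes Y=[\tilde\alpha(X)_{13}\,\delta(Y)_{23}]\subset B(H\otimes K\otimes L).$$
For C\*-algebras this is a case of the construction of Meyer, Roy and Woronowicz [MRW]. If $G$ is trivial, it is $X\otimes Y$. If $Y=C^*_\lambda$ with its comultiplication, it is $X\rtimes_rG$.

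### New results

An action on $A$ extends to $C^*_e(A)$ by the universal property.

**Theorem A.** *Let a locally compact group $G$ act on an operator algebra $A$ and coact on an operator algebra $B$.*

1. *The coaction extends to a coaction on $C^*_e(B)$.*
2. *$A\boxtimes B$ is an operator algebra. Its C\*-envelope is the C\*-algebra it generates in $C^*_e(A)\boxtimes C^*_e(B)$.*
3. *If at least one of $A,B$ has a cai, then*
$$C^*_e(A\boxtimes B)=C^*_e(A)\boxtimes C^*_e(B).$$

*Part 1 and the last formula also hold for operator systems.*

The Blecher–Royce theorem is contained in the case of the trivial group. The hypothesis in part 3 cannot be dropped: for $A=B=\mathbb Ce_{12}\subset M_2$, the two sides of (1) are $M_2$ and $M_4$.

**Theorem B.** *For every action of a locally compact group on an operator algebra, (2) holds via the canonical map.*

Both are cases of a theorem about operator spaces. Call $X\subset B(H)$ *Shilov* if the ternary ring of operators that it generates is its ternary envelope.

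**Theorem C.** *Let $G$ act on $X\subset B(H)$ and coact on $Y\subset B(K)$. If $X$ and $Y$ are Shilov, then so is $X\boxtimes Y$.*

The main step is Proposition 4.1. The known obstacle is that the unique extension property does not pass to direct integrals (see [BD] and the discussion in [DT]). We therefore do not try to prove that property for a regular representation, and we do not decide whether condition (S) always holds.

Instead, we alternately induce and dilate, $n$ times. On a given vector, some step of this chain is trivial up to an error $n^{-1/2}(\log n)^{O(1)}$. We construct a vector whose averages under each of the $n$ group representations involved have norm at least of order $n^{-1/4}$. At the good step, the error is then negligible even after normalizing the average.

## 2. Shilov subspaces

### Standard facts

For background see [BLM, Chapters 1, 4 and 8].

**Matrices.** Let $\mathbb M(X)$ be the space of $m\in B(H\otimes L)$ such that $m(1\otimes\mathbb K)$ and $(1\otimes\mathbb K)m$ lie in $X\otimes\mathbb K$. A complete contraction $j$ on $X$ extends entrywise to a $B(L)$-bimodule map $j\otimes\mathrm{id}$ on $\mathbb M(X)$. If $j$ is a complete isometry, a ternary morphism or a $*$-homomorphism, then so is this extension, as one checks by multiplying by compact operators.

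Since $[\tilde\alpha(X)(1\otimes C_0(G))]=X\otimes C_0(G)$, and by (C1), we have
$$[\tilde\alpha(X)(1\otimes\mathbb K)]=X\otimes\mathbb K,\qquad[\delta(Y)(1\otimes\mathbb K)]=Y\otimes\mathbb K, \tag{3}$$
and likewise with $\mathbb K$ on the left. Hence $X\rtimes_rG\subset\mathbb M(X)$ and $X\boxtimes Y\subset\mathbb M(X\otimes Y)$. Up to canonical complete isometry, these spaces do not depend on how $X$ and $Y$ are represented.

**Ternary envelopes.** Let $\mathcal T(X)$ be the closed span of the words $x_1x_2^*x_3\cdots x_{2p+1}$, and let $\mathcal R(X)=C^*(X^*X)$. The quotients of $\mathcal T(X)$ correspond to the ideals $I$ of $\mathcal R(X)$. The squared norm of $x\in M_n(X)$ in such a quotient is $\|x^*x+M_n(I)\|$. Call $I$ a *boundary ideal* if this always equals $\|x\|^2$. By the universal property of Hamana's ternary envelope:

* $X$ is Shilov if and only if $0$ is the only boundary ideal of $\mathcal R(X)$.
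* A surjective complete isometry between Shilov spaces extends to an isomorphism of the ternary rings they generate.
* An operator system $S$ is Shilov if and only if $C^*(S)$ is its C\*-envelope.

Let $S(X)=\begin{pmatrix}\mathbb C&X\\X^*&\mathbb C\end{pmatrix}$ be the Paulsen system, with diagonal projections $p_1,p_2$. The ternary envelope of $X$ is $p_1C^*_e(S(X))p_2$.

**Unique extensions** [DM, DK]. For every operator system $S$, the algebra $C^*_e(S)$ has a faithful unital representation $\sigma_0$ with the *unique extension property*: $\sigma_0$ is the only unital completely positive (ucp) extension of $\sigma_0|_S$.

### Algebras and tensor products

The first half of the next proof uses the quasi-multiplier idea of Kaneda and Paulsen [KP].

**Lemma 2.1.** *An operator algebra $A\subset B(H)$ is Shilov if and only if $C^*(A)$ is its C\*-envelope.*

*Proof.* Let $\theta:C^*(S(A))\to C^*_e(S(A))\subset B(K_1\oplus K_2)$ be the canonical map, where $K_i$ is the range of $\theta(p_i)$. Extend $\theta$ to a ucp map $\Phi$ on $M_2(B(H))$. Then $\Phi$ is a $C^*(S(A))$-bimodule map. Put
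$$\iota(a)=\theta(a\otimes e_{12})\in B(K_2,K_1),\qquad v=\Phi(1\otimes e_{21})\in B(K_1,K_2).$$
Then $\iota(ab)=\iota(a)v\iota(b)$. Write the contraction $v$ as $v_2^*v_1$, where $v_1,v_2$ are isometries into a common Hilbert space. The map $j(a)=v_1\iota(a)v_2^*$ is a completely isometric homomorphism with Shilov range. The canonical map $C^*(j(A))\to C^*_e(A)$ is completely isometric on $j(A)$, hence injective on $\mathcal T(j(A))$. So $A$ is Shilov in $C^*_e(A)$.

Conversely, let $A$ be Shilov. Put $C=C^*(A)$, and let $J$ be the kernel of $C\to C^*_e(A)$. Then $J\cap\mathcal T(A)=0$. Since $A$ is an algebra, every word in $A\cup A^*$ reduces to an alternating word, so $ACA\subset\mathcal T(A)$. Hence $AJA=0$. As $C=[CAC]$, it follows that $J=[CJC]=0$. ∎

**Lemma 2.2.** *If $X$ and $Y$ are Shilov, then so is $X\otimes Y$. If $X\otimes\mathbb K$ is Shilov, then so is $X$.*

*Proof.* The second statement holds because a boundary ideal $I$ for $X$ gives the boundary ideal $I\otimes\mathbb K$ for $X\otimes\mathbb K$.

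For the first, let $I$ be a boundary ideal of $\mathcal R=\mathcal R(X\otimes Y)\subset\mathcal R(X)\otimes\mathcal R(Y)$. For a pure state $\omega$ of $\mathcal R(X)$, put
$$I_\omega=\big[(\omega\otimes\mathrm{id})\big((a_1\otimes1)z(a_2\otimes1)\big):a_1,a_2\in\mathcal R(X),\ z\in I\big].$$
This selfadjoint space is an ideal of $\mathcal R(Y)$, because $\mathcal R(X)=[\mathcal R(X)X^*X]$ and $(x_1^*x_2\otimes y_1^*y_2)I\subset I$. We show that it is a boundary ideal. It then follows that $I_\omega=0$ for all pure $\omega$, so $I=0$.

Fix $y\in M_n(Y)$ of norm one. Let $\mathcal E=\mathcal R(X)^1\otimes M_n(\mathcal R(Y)^1)$, where the superscript denotes unitization. Represent $\mathcal E$ by an infinite multiple of its universal representation, and put
$$\mathcal N=\{\xi:M_n(I)\xi=0,\ (1\otimes y^*y)\xi=\xi\}.$$
On $\mathcal N$, the operator $x_1^*x_2\otimes1$ agrees with $x_1^*x_2\otimes y^*y\in M_n(\mathcal R)$. It follows that $\mathcal N$ is invariant under $\mathcal R(X)\otimes1$.

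Let $x\in M_m(X)$ have norm one. Since $I$ is a boundary ideal, some state of $M_m(\mathcal E)$ vanishes on $M_{mn}(I)$ and equals $1$ at $x^*x\otimes y^*y$. A unit vector representing this state is fixed by $x^*x\otimes1$ and by $1\otimes y^*y$, and it lies in $\mathcal N^m$. So the kernel of the representation of $\mathcal R(X)$ on $\mathcal N$ is a boundary ideal. This representation is therefore faithful.

Consequently $\omega$ is a weak\* limit of vector states given by unit vectors in $\mathcal N$. Let $\varphi$ be a cluster point of the corresponding states on $\mathcal E$. Its restriction to the first factor is the pure state $\omega$, so $\varphi=\omega\otimes\psi$ for a state $\psi$. By construction, $\psi(y^*y)=1$ and $\psi$ vanishes on $M_n(I_\omega)$. Thus $\|y^*y+M_n(I_\omega)\|=1$, as required. ∎

## 3. Two estimates

The first estimate bounds the total variation, in the $\ell^2$ sense, along a chain of dilations. Its proof uses the dyadic argument of Rademacher and Menshov.

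**Lemma 3.1.** *Let $S$ be an operator system in a unital C\*-algebra $C$. Let $E_0\subset\dots\subset E_n$ be Hilbert spaces, with projections $P_k:E_n\to E_k$. Let $\pi_k$ be unital representations of $C$ on $E_k$ such that*
$$\pi_k(a)=P_k\pi_n(a)|_{E_k}\qquad(a\in S).$$
*If $n\le2^m$, $c$ is a product of $d$ contractions from $S$, and $\zeta\in E_0$ is a unit vector, then*
$$\Big(\sum_{k=1}^n\|\pi_k(c)\zeta-\pi_{k-1}(c)\zeta\|^2\Big)^{1/2}\le(m+2)^d.$$

*Proof.* We use induction on $d$, for all chains at once. The case $d=0$ is trivial. By repeating the last term we may assume $n=2^m$.

Let $c$ be a product of $d$ contractions from $S$, and let $a\in S$ be a contraction. Put $M=(m+2)^d$, $\xi_k=\pi_k(c)\zeta$, $T=\pi_n(a)$ and $Q_k=P_k-P_{k-1}$. Then
$$\pi_k(ac)\zeta-\pi_{k-1}(ac)\zeta=P_kT(\xi_k-\xi_{k-1})+Q_kT\xi_{k-1}.$$
The first terms on the right have $\ell^2$-norm at most $M$.

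For the second terms, let $k(l)$ be the largest multiple of $2^l$ not exceeding $k-1$. Then
$$\xi_{k-1}=\xi_0+\sum_{l=0}^{m-1}(\xi_{k(l)}-\xi_{k(l+1)}).$$
For fixed $l$, each summand is zero or one of the increments $\xi_{j2^l}-\xi_{(j-1)2^l}$. The $Q_k$ are mutually orthogonal, so
$$\sum_k\|Q_kT(\xi_{k(l)}-\xi_{k(l+1)})\|^2\le\sum_j\|\xi_{j2^l}-\xi_{(j-1)2^l}\|^2\le M^2.$$
The last inequality is the induction hypothesis for the subchain $(E_{j2^l})_j$. Also $\sum_k\|Q_kT\xi_0\|^2\le1$. The total $\ell^2$-norm is thus at most $M+1+mM\le(m+2)M$. ∎

For $s\in G$ and $0\le k\le n$, let $\Lambda^k_s=\lambda_s^{\otimes k}\otimes1$ on $L^{\otimes n}=L^2(G^n)$. This operator translates the first $k$ variables.

**Lemma 3.2.** *Let $W$ be a neighbourhood of $e\in G$. For arbitrarily large $n$ there is a nonnegative $F\in C_c(G^n)$, supported in $W^n$, with $\|F\|_2=1$ and*
$$\int_G\langle\Lambda^k_sF,F\rangle\,ds\ge n^{-1/2}\qquad(1\le k\le n).$$

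*Proof.* We may assume that $W$ is open. By the Gleason–Yamabe theorem [Ta], there are an open subgroup $G_0$ and a compact normal subgroup $N$ of $G_0$, with $N\subset W$, such that $G_0/N$ is a Lie group. Let $r$ be its dimension and put $\ell=2r+2$.

Since $N^\ell=N\subset W$, there is a compact neighbourhood $W_1$ of $N$ in $G_0$ whose $\ell$-fold product $W_1^\ell$ lies in $W$. Choose a nonnegative unit vector $\xi\in L$, supported in $W_1$, which is the pullback of a smooth function on $G_0/N$. Put
$$\theta(s)=\sup_{t\in W_1^\ell}\|\lambda_{t^{-1}st}\xi-\xi\|.$$
The vector $\xi$ is smooth, and $\mathrm{Ad}$ is bounded on compact sets. Hence $\theta(s)\le\mathrm{const}\cdot\|v\|$ whenever $s\in G_0$ and $sN=\exp v$. Haar measure on $G_0$ pushes forward to Haar measure on $G_0/N$. So there is $\kappa>0$ with
$$|\{s:\theta(s)\le\varepsilon\}|\ge\kappa\varepsilon^r\qquad(0<\varepsilon\le1). \tag{4}$$
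This includes the case $r=0$, where $N$ is open and $\theta$ vanishes on $N$.

Fix an integer $b\ge2$. Put $n_1=1$ and $F_1=\xi$, and define recursively
$$n_{j+1}=bn_j+1,\qquad F_{j+1}(g,t)=F_j^{\otimes b}(t^{-1}g)\,\xi(t)\quad(g\in G^{bn_j},\ t\in G).$$
Here $t^{-1}$ multiplies every coordinate of $g$. Each $F_j$ is a continuous nonnegative unit vector, and on its support every coordinate lies in $W_1^j$. Translating all the variables changes only the last factor $\xi$, so
$$\|\Lambda_s^{n_j}F_j-F_j\|=\|\lambda_s\xi-\xi\|. \tag{5}$$

Let $e_j(s)=\max_k\|\Lambda_s^kF_j-F_j\|$. For $k\le bn_j$ we have
$$(\Lambda^k_sF_{j+1})(g,t)=(\Lambda^k_{t^{-1}st}F_j^{\otimes b})(t^{-1}g)\,\xi(t).$$
On the right, at most $b$ tensor factors are translated in all their variables, and at most one is translated in only some of them. Together with (5) and $e\in W_1$, this gives
$$e_{j+1}(s)\le\sup_{t\in W_1}\big(b\|\lambda_{t^{-1}st}\xi-\xi\|+e_j(t^{-1}st)\big).$$
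Iterating, we obtain $e_\ell(s)\le b\ell\,\theta(s)$.

Take $F=F_\ell$ and $n=n_\ell\ge b^{2r+1}$. The number
$$\langle\Lambda_s^kF,F\rangle=1-\tfrac12\|\Lambda_s^kF-F\|^2$$
is always nonnegative, and it is at least $1/2$ when $\theta(s)\le1/(b\ell)$. By (4), its integral is at least $\frac12\kappa(b\ell)^{-r}$. For all large $b$, this exceeds $b^{-r-1/2}\ge n^{-1/2}$. ∎

## 4. Crossed products

Let $G$ act on an operator system $S$. Put $C=C^*_e(S)$ and $D=C\rtimes_rG$, and regard $C$ and $C^*_\lambda$ as subalgebras of the multiplier algebra $M(D)$. For a unital representation $\sigma$ of $C$ on $H_\sigma$, let $\tilde\sigma(c)$ be multiplication by $t\mapsto\sigma(\alpha_{t^{-1}}(c))$ on $H_\sigma\otimes L$. The representation $\operatorname{Ind}\sigma=\tilde\sigma\rtimes(1\otimes\lambda)$ of $D$ is faithful when $\sigma$ is.

**Proposition 4.1.** *Let $J$ be an ideal of $D$. Suppose that for every unital representation $\sigma$ of $C$ there is a completely positive contraction $D\to B(H_\sigma\otimes L)$ that vanishes on $J$ and agrees with $\operatorname{Ind}\sigma$ on $S\rtimes_rG$. Then $J=0$.*

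*Proof.* **Step 1: a chain of dilations.** Given $\sigma$, apply Stinespring's theorem to the map on $D/J$ provided by the hypothesis. We get a unital covariant pair $(\sigma',U')$, whose integrated form factors through $D/J$, and an operator $V$ such that
$$V^*\sigma'(a)U'(f)V=\tilde\sigma(a)(1\otimes\lambda(f))\qquad(a\in S,\ f\in C_c(G)).$$
Letting $f$ approach point masses gives $V^*\sigma'(a)V=\tilde\sigma(a)$ and $V^*U'(s)V=1\otimes\lambda_s$. Hence $V$ is an isometry and $U'(s)V=V(1\otimes\lambda_s)$.

If $\sigma$ itself belongs to a covariant pair $(\sigma,U)$, then Fell's unitary
$$(\Theta\xi)(t)=U(t)^{-1}\xi(t) \tag{6}$$
carries $(\sigma\otimes1,U\otimes\lambda)$ to $(\tilde\sigma,1\otimes\lambda)$.

Start with a faithful representation $\sigma_0$ on $H_0$ with the unique extension property, and iterate these two observations. For $k\ge1$ we obtain covariant pairs $(\sigma_k,U_k)$ on spaces $H_k\supset H_{k-1}\otimes L$ with the following properties.

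* $\sigma_k\rtimes U_k$ factors through $D/J$.
* $U_k$ restricts to $U_{k-1}\otimes\lambda$ on $H_{k-1}\otimes L$, where we set $U_0=1$.
* For $a\in S$, the compression of $\sigma_k(a)$ to $H_{k-1}\otimes L$ is $\tilde\sigma_0(a)$ if $k=1$, and $\sigma_{k-1}(a)\otimes1$ if $k\ge2$.

For a given $n$, put $E_k=H_k\otimes L^{\otimes(n-k)}$. Let $\pi_0=\tilde\sigma_0\otimes1$, and let $\pi_k=\sigma_k\otimes1$ for $1\le k\le n$. These satisfy the hypotheses of Lemma 3.1.

We also write $U_k$ for $U_k\otimes1$ on $E_k$. It leaves $E_{k-1}$ and $E_0$ invariant, and it acts on $E_0$ as $1\otimes\Lambda^k$. For $2\le k\le n$, consider
$$\Pi_k=\pi_k\rtimes U_k\ \text{ on }E_k,\qquad\Pi_k^-=\pi_{k-1}\rtimes(U_k|_{E_{k-1}})\ \text{ on }E_{k-1}.$$
The first is a representation of $D$ vanishing on $J$. By (6), the second is equivalent to $\operatorname{Ind}(\sigma_{k-1}\otimes1)$, so it too is a representation of $D$.

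**Step 2: choices.** Fix $z\in J$ with $0\le z\le1$, a unit vector $h\in H_0$, and $f\in C_c(G)$ with $\|f\|_2=1$. Slicing $z\in\mathbb M(C)$ by the vector state of $f$ gives a positive contraction $c\in C$ such that
$$\langle\operatorname{Ind}\sigma(z)(v\otimes f),v\otimes f\rangle=\langle\sigma(c)v,v\rangle \tag{7}$$
for all $\sigma$ and all $v\in H_\sigma$. Put $\mu=\langle\sigma_0(c)h,h\rangle$. It suffices to prove $\mu=0$. Indeed, $\operatorname{Ind}\sigma_0(z)^{1/2}$ then vanishes on all the vectors $h\otimes f$, so $z=0$.

Let $0<\varepsilon<1$. Choose a finite sum $z'=\sum_i\lambda(f_i)c_i$ with $\|z-z'\|\le\varepsilon$, where $f_i\in C_c(G)$ and each $c_i$ is a product of $d$ contractions from $S$, for some $d$.

Next choose a compact neighbourhood $W$ of $e$ with the following three properties.

(a) $\Delta^{-1}\le2$ on $W$.

(b) The function $\beta(t)=\sup_{u\in W}|f(tu^{-1})\Delta(u)^{-1}-f(t)|$ satisfies $\|\beta\|_2\le\varepsilon$.

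(c) Whenever $1\le j\le p$ and $\eta\in L^2(G^p)$ is a unit vector supported on $\{g_1\in W^{-1}W\}$, we have
$$|\langle(\sigma_j(c)\otimes1)(h\otimes\eta),h\otimes\eta\rangle-\mu|\le\varepsilon.$$
Here $H_0\otimes L^{\otimes p}$ is viewed inside $H_j\otimes L^{\otimes(p-j)}$.

Properties (a) and (b) hold for all small $W$, by continuity of $\Delta$ and uniform continuity of $f$. For (c), compress $\sigma_j\otimes1$ by the isometry $v\mapsto v\otimes\eta$. This gives a ucp map $\Phi:C\to B(H_0)$ with
$$\|\Phi(a)-\sigma_0(a)\|\le\sup_{t\in W^{-1}W}\|\alpha_{t^{-1}}(a)-a\|\qquad(a\in S).$$
If (c) failed for arbitrarily small $W$, a point-weak\* cluster point of such maps would extend $\sigma_0|_S$ and differ from $\sigma_0$ at $c$. This contradicts the unique extension property.

None of these choices involves $n$. Now take $n$ and $F$ from Lemma 3.2, and put
$$\zeta=h\otimes F\in E_0,\qquad\zeta_k=U_k(f)\zeta\in E_0.$$

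**Step 3: every $\zeta_k$ detects $\mu$.** Fix $2\le k\le n$. Define nonnegative functions of the $n-1$ variables $g_i$, $i\ne k$, by
$$F_t(g)=F(tg_1,\dots,tg_{k-1},t,g_{k+1},\dots,g_n),\qquad\eta_k=\int_WF_t\,dt.$$
Then $F_t=0$ for $t\notin W$, and $\eta_k$ is supported on $\{g_1\in W^{-1}W\}$.

Apply (6) with $U_{k-1}$, and move the $k$-th variable to the last position. This gives a unitary
$$\Theta_k:E_{k-1}\to(H_{k-1}\otimes L^{\otimes(n-k)})\otimes L.$$
It carries $\Pi_k^-$ to $\operatorname{Ind}(\sigma_{k-1}\otimes1)$, $U_k$ to $1\otimes\lambda$, and $\zeta$ to the function $t\mapsto h\otimes F_t$. By Lemma 3.2, positivity and (a),
$$n^{-1/2}\le\iint\langle F_{s^{-1}t},F_t\rangle\,ds\,dt=\iint\langle F_u,F_t\rangle\Delta(u)^{-1}\,du\,dt\le2\|\eta_k\|^2. \tag{8}$$
Moreover,
$$(\Theta_k\zeta_k)(t)=h\otimes\int_Wf(tu^{-1})\Delta(u)^{-1}F_u\,du.$$
Since every $F_u$ is nonnegative, the last integral differs from $f(t)\eta_k$ by at most $\beta(t)\eta_k$, pointwise on $G^{n-1}$. By (b),
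$$\|\Theta_k\zeta_k-h\otimes\eta_k\otimes f\|\le\varepsilon\|\eta_k\|.$$

Put $v_k=\zeta_k/\|\eta_k\|$, so that $\|v_k\|\le2$. Combining the last estimate with (7), and with (c) for $j=k-1$ and $p=n-1$, we get
$$|\langle\Pi_k^-(z)v_k,v_k\rangle-\mu|\le3\varepsilon+\varepsilon=4\varepsilon. \tag{9}$$

**Step 4: some dilation is almost trivial on $v_k$.** By covariance,
$$(\Pi_k(z')-\Pi_k^-(z'))\zeta_k=\sum_iU_k(f_i)\int_Gf(s)\,U_k(s)\big(\pi_k(\alpha_{s^{-1}}(c_i))\zeta-\pi_{k-1}(\alpha_{s^{-1}}(c_i))\zeta\big)\,ds.$$
Each $\alpha_{s^{-1}}(c_i)$ is a product of $d$ contractions from $S$. Put $M=\|f\|_1\sum_i\|f_i\|_1$. Lemma 3.1 and Minkowski's inequality give
$$\Big(\sum_{k=2}^n\|(\Pi_k(z')-\Pi_k^-(z'))\zeta_k\|^2\Big)^{1/2}\le M(\log_2n+3)^d.$$
By (8), there is therefore an index $k$ with
$$\|(\Pi_k(z')-\Pi_k^-(z'))v_k\|\le\frac{\sqrt2\,n^{1/4}\,M(\log_2n+3)^d}{\sqrt{n-1}}.$$
Take $n$ so large that the right side is at most $\varepsilon$.

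Since $\Pi_k(z)=0$, $\|z-z'\|\le\varepsilon$ and $\|v_k\|\le2$, we obtain $\|\Pi_k^-(z)v_k\|\le5\varepsilon$. Now (9) gives $\mu\le14\varepsilon$. As $\varepsilon$ was arbitrary, $\mu=0$. ∎

We pass to operator spaces by Paulsen's $2\times2$ matrix technique.

**Proposition 4.2.** *If $G$ acts on a Shilov space $X$, then $X\rtimes_rG$ is Shilov.*

*Proof.* The action extends to $S=S(X)$, fixing $p_1$ and $p_2$. Define $C$ and $D$ as above. The ternary isomorphism $\mathcal T(X)\cong p_1Cp_2$ can be applied entrywise. So it suffices to show that $Z=X\rtimes_rG$ is Shilov inside $D$.

We have $[ZZ^*Z]=[XX^*X\,C^*_\lambda]$, and similarly for longer words. Hence $\mathcal T(Z)=p_1Dp_2$, and $\mathcal R(Z)$ is an ideal of $p_2Dp_2$. Let $I$ be a boundary ideal of $\mathcal R(Z)$, and put $J=[DID]$. Then $J\cap p_2Dp_2=I$. So the canonical map $q:M(D)\to M(D/J)$ is completely isometric on $Z$.

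Let $\mathcal B=C^*_\lambda+\mathbb C1\subset M(D)$. This algebra commutes with $p_1$ and $p_2$, and $Z$ is a $\mathcal B$-bimodule. If $b\in\mathcal B$ and $q(p_1b)=0$, then $q(bZ)=0$, so $bZ=0$. By (3), $[Z(1\otimes\mathbb K)]=X\otimes\mathbb K$, which forces $b=0$. Thus $q$ is injective on $p_1\mathcal B$, and similarly on $p_2\mathcal B$.

Consider the operator system
$$\mathcal S=p_1\mathcal B+Z+Z^*+p_2\mathcal B,$$
which contains $S\rtimes_rG$. The map $q$ is injective on $\mathcal S$. A selfadjoint element $\begin{pmatrix}b_1&z\\z^*&b_2\end{pmatrix}$ of $M_n(\mathcal S)$ is positive if and only if $b_1,b_2\ge0$ and
$$\|(b_1+\varepsilon)^{-1/2}z(b_2+\varepsilon)^{-1/2}\|\le1\quad\text{for all }\varepsilon>0.$$
The element inside the norm lies in $M_n(Z)$, and the same criterion applies after applying $q$. So $q|_{\mathcal S}$ is a complete order embedding.

By Arveson's extension theorem, for each $\sigma$ there is a ucp map $\psi$ on $M(D/J)$ with $\psi\circ q=\operatorname{Ind}\sigma$ on $\mathcal S$. The maps $\psi\circ q|_D$ verify the hypothesis of Proposition 4.1. Hence $J=0$, and so $I=0$. ∎

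**Proof of Theorem B.** By Lemma 2.1, $A$ is Shilov in $C^*_e(A)$. By Proposition 4.2, the algebra $A\rtimes_rG$ is Shilov in $C^*_e(A)\rtimes_rG$, which it generates. Apply Lemma 2.1 again. ∎

## 5. Twisted tensor products

We reduce the general case to Proposition 4.2 by Katayama duality. The use of this duality for C\*-envelopes is due, for discrete groups, to [BBD]. The slicing argument below is the standard one for multiplicative unitaries [BS].

Let $G$ act on $X\subset B(H)$ and coact on $Y\subset B(K)$. By (C1), $\delta(Y)\subset B(K)\bar\otimes\lambda(G)''$. Put $\delta^{(2)}=(\delta\otimes\mathrm{id})\delta$. By (3),
$$[(1\otimes1\otimes\mathbb K)\delta^{(2)}(Y)]=[\delta^{(2)}(Y)(1\otimes1\otimes\mathbb K)]=\delta(Y)\otimes\mathbb K. \tag{10}$$

The slices $(\mathrm{id}\otimes\omega)(w)$, for $\omega\in B(L)_*$, are the functions $t\mapsto\omega(\lambda_t)$. They are dense in $C_0(G)$. Slice the identity $w_{23}\delta(y)_{12}=\delta^{(2)}(y)w_{23}$ in the third leg. The functionals $\omega(k\,\cdot)$ with $k\in\mathbb K$ are total in $B(L)_*$. So (10) lets us replace $\delta^{(2)}(Y)$ by $\delta(Y)\otimes\mathbb K$ in the closed span of the slices. This gives
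$$Z:=[(1\otimes C_0(G))\delta(Y)]=[\delta(Y)(1\otimes C_0(G))]. \tag{11}$$

The space $Z$ carries the action $\gamma_s=\operatorname{Ad}(1\otimes\varrho_s)$. This conjugation fixes $\delta(Y)$ pointwise and sends $f\in C_0(G)$ to $f(\,\cdot\,s)$. We give $X\otimes Z$ the diagonal action.

**Lemma 5.1.**

1. *$(X\otimes Z)\rtimes_rG$ is unitarily equivalent to $(X\boxtimes Y)\otimes\mathbb K$.*
2. *$X\boxtimes Y=[\delta(Y)_{23}\,\tilde\alpha(X)_{13}]$.*
3. *The assignment $z(1\otimes\varrho(g))\mapsto\tilde\gamma(z)(1\otimes\lambda(g))$, for $z\in Z$ and $g\in C_c(G)$, defines a complete isometry of $Y\otimes\mathbb K$ onto $Z\rtimes_rG$.*

*Proof.* Use variables $(t,u)$ for the last two legs of $H\otimes K\otimes L\otimes L$. Define a unitary $\Gamma$ on these legs by
$$(\Gamma\xi)(t,v)=\Delta(v^{-1}t)^{1/2}\xi(t,v^{-1}t).$$
Direct substitution gives $\Gamma(\lambda_s\otimes1)\Gamma^*=\lambda_s\otimes\lambda_s$ and $\Gamma(1\otimes\lambda_s)\Gamma^*=1\otimes\varrho_s$.

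The crossed product in part 1 is the closed span of the products, in this order, of
$$\alpha_{u^{-1}}(x),\qquad f(tu^{-1}),\qquad\delta(y)_{23},\qquad\lambda(g)_4,$$
where the first two are multiplication operators. Using (C2), we see that conjugation by $\Gamma$ sends these to
$$\alpha_{t^{-1}v}(x),\qquad f(v),\qquad\delta^{(2)}(y)_{234},\qquad\varrho(g)_4.$$
The functions $v\mapsto\alpha_v(x)f(v)$ are total in $C_0(G,X)$, and $\varrho(g)_4$ commutes with $\delta^{(2)}(y)_{234}$. By (10), the conjugated space is therefore
$$[\tilde\alpha(X)_{13}\,C_0(G)_4\,(C^*_\varrho)_4\,\delta^{(2)}(Y)_{234}]=[\tilde\alpha(X)_{13}\,\mathbb K_4\,\delta^{(2)}(Y)_{234}]=(X\boxtimes Y)\otimes\mathbb K.$$
This proves part 1.

By (11), the products in the reverse order span the same crossed product. The same calculation then gives $[\delta(Y)_{23}\tilde\alpha(X)_{13}]\otimes\mathbb K$, which proves part 2.

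For part 3, take $X=\mathbb C$. The formulas show that $\Gamma$ conjugates $\tilde\gamma(z)(1\otimes\lambda(g))$ to $(\delta\otimes\mathrm{id})(z(1\otimes\varrho(g)))$. The map $\delta\otimes\mathrm{id}$ is completely isometric, and $[Z(1\otimes C^*_\varrho)]=Y\otimes\mathbb K$ by (3) and (11). ∎

**Proof of Theorem C.** We first show that $Z\subset B(K\otimes L)$ is Shilov. We abbreviate $1\otimes\varrho(g)$ to $\varrho(g)$, and similarly for $\lambda$.

Choose a complete isometry $j$ of $Z$ onto a Shilov space, and let $\tilde j(z)$ be multiplication by $t\mapsto j(\gamma_{t^{-1}}(z))$. Since $\gamma$ extends to the ternary envelope, $\tilde j(Z)$ is also Shilov.

The space $Y\otimes\mathbb K$ is Shilov by Lemma 2.2, and $j(Z)\rtimes_rG$ is Shilov by Proposition 4.2. So the complete isometry
$$\Psi(z\varrho(g))=\tilde j(z)\lambda(g)$$
given by Lemma 5.1(3) extends to an isomorphism of the generated ternary rings.

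For a word $m=z_1z_2^*\cdots z_{2p+1}$, let $\tilde m$ be the same word in the $\tilde j(z_i)$. We claim that $m\varrho(g)$ lies in the domain of $\Psi$ and that $\Psi(m\varrho(g))=\tilde m\lambda(g)$. To see this, let $e_i\in C_c(G)$ be probability densities whose supports shrink to $e$. For $z,z'\in Z$, the map $s\mapsto\varrho_s\,z'^*m\varrho(g)$ is norm continuous. Hence
$$z\varrho(e_i)\,\big(z'\varrho(e_i)\big)^*\,m\varrho(g)\longrightarrow zz'^*m\varrho(g)$$
in norm. The same holds with $\tilde j$ and $\lambda$. The claim follows by induction on $p$.

For every linear combination $m$ of words, we now have
$$\|m\|=\sup_{\|g\|_1\le1}\|m\varrho(g)\|=\sup_{\|g\|_1\le1}\|\tilde m\lambda(g)\|=\|\tilde m\|.$$
Thus $\tilde j$ extends to an isomorphism $\mathcal T(Z)\cong\mathcal T(\tilde j(Z))$, and $Z$ is Shilov.

By Lemma 2.2 and Proposition 4.2, $(X\otimes Z)\rtimes_rG$ is Shilov. By Lemma 5.1(1), so is $(X\boxtimes Y)\otimes\mathbb K$. By Lemma 2.2, so is $X\boxtimes Y$. ∎

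**Proof of Theorem A.** Represent $\mathcal A=C^*_e(A)$ and $\mathcal B=C^*_e(B)$ faithfully and nondegenerately. By Lemma 2.1, $A$ and $B$ are Shilov.

*Part 1.* Theorem C with $X=\mathbb C$ shows that $\delta(B)$ is Shilov. By Lemma 2.1, $\delta$ extends to an injective $*$-homomorphism on $\mathcal B$. The class of closed subspaces of $\mathcal B$ satisfying (C1) is stable under adjoints, closed spans of products, and closed sums. So $\mathcal B$ satisfies (C1). Both sides of (C2) are then $*$-homomorphisms on $\mathcal B$. They agree on $B$, hence everywhere.

*Part 2.* Write $i(a)=\tilde\alpha(a)_{13}$ and $j(b)=\delta(b)_{23}$. By Lemma 5.1(2),
$$[i(X)j(Y)]=[j(Y)i(X)] \tag{12}$$
whenever $X\subset\mathcal A$ is invariant and $Y\subset\mathcal B$ satisfies (C1). Hence $A\boxtimes B$ is an algebra, and $\mathcal F=\mathcal A\boxtimes\mathcal B$ is a C\*-algebra. By Theorem C and Lemma 2.1, $\mathcal E=C^*(A\boxtimes B)\subset\mathcal F$ is the C\*-envelope of $A\boxtimes B$.

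*Part 3.* Suppose that $B$ has a cai $(e_t)$. It is also a cai for $\mathcal B$ [BLM, Lemma 2.1.7]. By (12), $j(e_t)x\to x$ and $xj(e_t)\to x$ for every $x\in\mathcal F$. For $a\in A$, both $i(a)j(e_t)$ and $j(e_t)i(a)$ lie in $\mathcal E$. It follows that $i(A)$, and hence $i(\mathcal A)$, multiplies $\mathcal E$ into itself on both sides. By (12),
$$\mathcal E\supset[i(\mathcal A)i(A)j(B)i(\mathcal A)]=[i(\mathcal AA\mathcal A)j(B)]=[i(\mathcal A)j(B)].$$
Taking adjoints and products, and using (12) again, we get $\mathcal E=\mathcal F$. If instead $A$ has a cai, interchange the roles of $i$ and $j$.

*Operator systems.* The proof of part 1 is the same, since an operator system is Shilov exactly when it generates its C\*-envelope. By (12), $A\boxtimes B$ is an operator system, and it is Shilov by Theorem C. It contains $i(A)$ and $j(B)$, so it generates $\mathcal F$. ∎

## 6. An application to extensions

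In [BR], an *extension* is an exact sequence $0\to A\to B\to Q\to0$ of operator algebras in which $A$ is an ideal with a cai and $B\to Q$ is a complete quotient map. It is *C\*-enveloped* if its maps extend to a short exact sequence of the C\*-envelopes. Recall that $G$ is *exact* if $\rtimes_rG$ preserves equivariant short exact sequences of C\*-algebras.

**Corollary 6.1.** *Let $G$ be an exact locally compact group, and let $0\to A\to B\to Q\to0$ be a $G$-equivariant C\*-enveloped extension. Then*
$$0\to A\rtimes_rG\to B\rtimes_rG\to Q\rtimes_rG\to0$$
*is a C\*-enveloped extension.*

*Proof.* The sequence of C\*-envelopes is equivariant, so its reduced crossed product is exact. By Theorem B, its terms are the C\*-envelopes of the three algebras displayed. It remains to check that the displayed sequence is an extension.

The ideal $A\rtimes_rG$ has a cai $(e_t)$ [KR1, Lemma 3.5], which is also a cai for $C^*_e(A)\rtimes_rG$. By [BR, Lemma 2.1], the restriction of a complete quotient homomorphism to a closed subalgebra containing a cai for its kernel has closed range and is a complete quotient map onto that range. The map $B\rtimes_rG\to Q\rtimes_rG$ has dense range, so it is a complete quotient map. Finally, any $x$ in its kernel lies in $C^*_e(A)\rtimes_rG$, and so $x=\lim xe_t\in A\rtimes_rG$. ∎

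## References

[BS] S. Baaj and G. Skandalis, *Unitaires multiplicatifs et dualité pour les produits croisés de C\*-algèbres*, Ann. Sci. École Norm. Sup. 26 (1993).

[BD] B. Bilich and A. Dor-On, *Arveson's hyperrigidity conjecture is false*, preprint, 2024.

[BLM] D. P. Blecher and C. Le Merdy, *Operator Algebras and Their Modules*, Oxford University Press, 2004.

[BR] D. P. Blecher and M. K. Royce, *Extensions of operator algebras I*, arXiv:0704.3092.

[BBD] K. A. Brix, C. Bruce and A. Dor-On, *Normal coactions extend to the C\*-envelope*, Adv. Math. 493 (2026), 110921.

[DK] K. R. Davidson and M. Kennedy, *The Choquet boundary of an operator system*, Duke Math. J. 164 (2015).

[DT] A. Dor-On and I. Thompson, *The Hao–Ng isomorphism theorem for reduced crossed products*, arXiv:2505.00587, 2026 revision.

[DM] M. A. Dritschel and S. A. McCullough, *Boundary representations for families of representations of operator algebras and spaces*, J. Operator Theory 53 (2005).

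[HK] S. J. Harris and S.-J. Kim, *Crossed products of operator systems*, arXiv:1803.10759.

[KaP] E. T. A. Kakariadis and I. A. Paraskevas, *On Fock covariance for product systems and the reduced Hao–Ng isomorphism problem by discrete actions*, Proc. Roy. Soc. Edinburgh Sect. A (2025).

[KP] M. Kaneda and V. I. Paulsen, *Quasi-multipliers of operator spaces*, J. Funct. Anal. 217 (2004).

[Ka] E. G. Katsoulis, *C\*-envelopes and the Hao–Ng isomorphism for discrete groups*, Int. Math. Res. Not. (2017).

[KR1] E. G. Katsoulis and C. Ramsey, *Crossed products of operator algebras*, Mem. Amer. Math. Soc. 258 (2019), no. 1240.

[KR2] E. G. Katsoulis and C. Ramsey, *The non-selfadjoint approach to the Hao–Ng isomorphism*, Int. Math. Res. Not. (2021).

[Ko] I. Koot, *A note on the minimal tensor product and the C\*-envelope of operator systems*, arXiv:2202.12144.

[MRW] R. Meyer, S. Roy and S. L. Woronowicz, *Quantum group-twisted tensor products of C\*-algebras*, Internat. J. Math. 25 (2014).

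[Pa] I. A. Paraskevas, *The reduced Hao–Ng isomorphism problem for product systems*, arXiv:2607.17824.

[Ta] T. Tao, *Hilbert's Fifth Problem and Related Topics*, Graduate Studies in Mathematics 153, American Mathematical Society, 2014.
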